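\documentclass[a4paper,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\G{{\mathcal G}}
\def\V{{\mathcal V}}
\def\St{{\mathcal S}}
\def\M{{\mathcal M}}
\def\e{\varepsilon}
\def\Aut{\operatorname{Aut}}
\def\Out{\operatorname{Out}}
\def\st{\operatorname{st}}
\def\val{\operatorname{val}}
\def\wt{\widetilde}
\def\wh{\widehat}

\title{Hyperbolicity of free-by-free groups is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
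We prove that no algorithm decides, given finitely many automorphisms of a free group, whether the associated semidirect product $F_N\rtimes F_r$ is Gromov hyperbolic. One may fix the rank $N$, or else take $r=2$. It is likewise undecidable whether a free, purely atoroidal subgroup of $\Out(F_N)$ has quasi-isometrically embedded orbits in Outer Space.

The automorphisms come from a family of trees in the deformation space of a free product, indexed by the vertices of a negatively curved polygonal complex. Twisting at non-free vertices forces every length to flare along the geodesics of the complex. We then encode the halting problem in the distortion of free subgroups of its fundamental group.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection*{Overview}

A central aim of the theory of train tracks and of the Lipschitz metric is to make the dynamics of free group automorphisms effective. Francaviglia, Martino and Syrigos \cite{FMS} pursue this aim in deformation spaces of free products, which need not be locally finite. They show that the minimally displaced set of an irreducible automorphism of exponential growth is locally finite nonetheless, so that it can be explored one simplex at a time.

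In this paper we ask how much of this effectiveness survives when one automorphism is replaced by several. The basic test is hyperbolicity. Automorphisms $\phi_1,\dots,\phi_r$ of $F_N$ define the \emph{free-by-free group}
$$F_N\rtimes F_r=\langle F_N,t_1,\dots,t_r\mid t_jgt_j^{-1}=\phi_j(g)\text{ for }g\in F_N\rangle.$$
For $r=1$, this group is hyperbolic exactly when $\phi_1$ is atoroidal, by Bestvina--Feighn \cite{BF} and Brinkmann \cite{Bri}. Hyperbolicity is then decidable: one searches for a periodic conjugacy class and, in parallel, for a certificate of hyperbolicity \cite{Pap}. For $r\ge2$, the first hyperbolic examples are due to Bestvina, Feighn and Handel \cite{BFH}. Dowdall and Taylor \cite{DT} ask which subgroups of $\Out(F_N)$ give hyperbolic extensions, and prove a general sufficient condition using the geometry of Outer Space. We show that this question has no algorithmic answer.

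\subsection*{Main results of the paper}

\begin{thm*}[Theorems~\ref{main} and~\ref{ranktwo}]\
\begin{enumerate}[(1)]
\item There is an $N$ for which no algorithm decides, given a finite list $\phi_1,\dots,\phi_r$ in $\Aut(F_N)$, whether $F_N\rtimes F_r$ is hyperbolic.
\item No algorithm decides, given $n$ and $\phi_1,\phi_2\in\Aut(F_n)$, whether $F_n\rtimes F_2$ is hyperbolic.
\end{enumerate}
\end{thm*}

Part (1) holds under strong promises. In all our instances the $\phi_j$ freely generate a purely atoroidal subgroup of $\Out(F_N)$, and the groups $F_N\rtimes F_r$ are subgroups of one fixed hyperbolic group. Thus hyperbolicity is undecidable among the subgroups of a fixed hyperbolic group, even when they are given by finite aspherical presentations.

The same instances show a limit to the effective study of displacement. Write $\lambda(\phi)$ for the infimum of the displacement of $\phi$ on Outer Space.

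\begin{thm*}[Corollary~\ref{displacement}]
For the same $N$, and under the same promises, each of the following properties of $\phi_1,\dots,\phi_r$ is undecidable.
\begin{enumerate}[(1)]
\item The orbit maps from $\langle\phi_1,\dots,\phi_r\rangle$ to Outer Space are quasi-isometric embeddings.
\item There is $\mu>1$ such that $\max\{\lambda(\phi),\lambda(\phi^{-1})\}\ge\mu^{|\phi|}$ for every cyclically reduced word $\phi$ in the $\phi_j$.
\end{enumerate}
\end{thm*}

The closest earlier results are the following. Hyperbolicity of general finitely presented groups is undecidable by the Adian--Rabin theorem, but that construction uses groups with unsolvable word problem, whereas free-by-free groups have a uniform solution to it. Miller \cite{Mil} showed that the conjugacy and isomorphism problems are undecidable for free-by-free groups; see also \cite{BMV}. The Rips construction \cite{Rips} makes quasiconvexity of finitely generated subgroups of hyperbolic groups undecidable (compare \cite{BMS}), by means of subgroups that are not finitely presented. We need the same conclusion for \emph{free} subgroups, and prove it in Theorem~\ref{distortion}. Finitely presented non-hyperbolic subgroups of hyperbolic groups were first found by Brady \cite{Bra}, and examples with finite classifying spaces by Italiano, Martelli and Migliorini \cite{IMM}.

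\medskip

The proof has two halves. In the first, we take a complex made of right-angled hyperbolic polygons, and make a finite index subgroup $Q$ of its fundamental group act on a free group $F$. For a finitely generated free subgroup $K<Q$, the group $F\rtimes K$ is then hyperbolic exactly when $K$ is undistorted in $Q$. The action is built in the deformation space of a free product. Two non-free vertices move around a fixed graph, and a twist is performed whenever a wall of the complex is crossed. Our starting point is an observation used throughout \cite{FMS}: at a non-free vertex, changing the group element of an illegal turn makes it legal. We use independent group elements for nearby walls, so that one twist cannot undo another. Moving points along tracks indexed by walls is suggested by Crisp--Wiest \cite{CW}, and the use of two points by Kent--Leininger \cite{KL}.

In the second half, we build a complex of this kind in which distortion of free subgroups encodes the halting problem. We pass from Turing machines to matrices through the infinite Post correspondence problem, in the manner of Paterson \cite{Pat} and Dube \cite{Dube}. The polygons are padded as in the Rips construction, and undistortion is proved with a retraction modelled on that of Mitra \cite{Mit}. We use only the classical correspondence problem for monoids, and not the recent version for free groups \cite{Car}.

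\begin{rem}
We do not prove undecidability with $N$ and $r$ both fixed. Nor do we prove that convex cocompactness, meaning quasi-isometric embedding in the free factor complex, is undecidable: our automorphisms need not be fully irreducible.
\end{rem}

\subsection*{Structure of the paper}
Section~\ref{prelim} introduces the complexes. Sections~\ref{trees} and~\ref{flare} contain the first half of the proof. Section~\ref{machines} contains the second, and is independent of them. The two halves are combined in Section~\ref{undec}. Standard terminology and the results that we quote are collected in Section~\ref{definitions}.

\section{Preliminaries}\label{prelim}

\begin{conv}
Throughout, $k\ge6$ is an even integer. The vertices of the $k$-gon are labelled by $\Z/k$, and its side $i$ joins $i$ to $i+1$. Labels of sides are called \emph{colours}. Since $k$ is even, each colour has a \emph{parity} in $\{0,1\}$. We put $\st(i)=\{i-1,i,i+1\}$. Since $k\ge6$,
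\begin{equation}\label{stars}
j\notin\st(i)\quad\Longrightarrow\quad|\st(i)\cap\st(j)|\le1.
\end{equation}
This applies in particular to distinct colours of the same parity.
\end{conv}

\begin{defn}
A {\bf folded complex} is a finite connected $2$-complex $Y$, equal to the union of its closed faces, with a map to the $k$-gon that is a combinatorial isomorphism on each closed face. We require that distinct faces never have two consecutive sides in common.
\end{defn}

The vertex links of $Y$ are simplicial and bipartite, so have girth at least four. If the faces are regular right-angled hyperbolic $k$-gons, then $\wt Y$ is CAT($-1$). Hence $\pi_1Y$ is torsion-free and hyperbolic. Connected finite covers of $Y$ are again folded complexes.

\begin{nt}
Let $X$ be the square complex obtained from $Y$ by joining the centre of each face to the midpoints of its sides. Its links are simplicial and bipartite, so $\wt X$ is a CAT(0) square complex.
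\begin{itemize}
\item For a vertex $z$ of $X$ or $\wt X$, let $\sigma(z)$ be the set of sides of the $k$-gon that contain the image of $z$. It has the form $\emptyset$, $\{i\}$ or $\{i,i+1\}$.
\item Each edge joins vertices $z,z'$ with $\sigma(z')=\sigma(z)\sqcup\{i\}$. It has \emph{colour} $i$, and goes \emph{up} from $z$ to $z'$. At each vertex there is at most one upward edge of each colour.
\item A square has two consecutive colours, and its opposite sides have the same colour and direction. So hyperplanes have colours and parities.
\item For $c\in\{0,1\}$, a \emph{$c$-chamber} is a component of the full subcomplex on the vertices $z$ for which $\sigma(z)$ has no colour of parity $c$. In $\wt X$, a chamber is an intersection of half-spaces, so it is convex.
\item A \emph{geodesic} is a geodesic in the $1$-skeleton of $\wt X$, and its edges are its \emph{steps}. It crosses each hyperplane at most once.
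\end{itemize}
\end{nt}

\begin{lem}\label{geod}
Along a geodesic the following hold.
\begin{enumerate}[(1)]
\item The steps of a given parity go alternately up and down. After an up step of colour $i$, the next step of that parity has colour $i$, and the steps in between have colours $i\pm1$.
\item Between a down step of colour $i$ and the next step of colour $i$, there is a step whose colour is not in $\st(i)$.
\item Three consecutive steps do not all have the same colour. Among five consecutive steps there are two with colours $i,j$ such that $j\notin\st(i)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from the possible forms of $\sigma(z)$.

For (2), suppose that only colours $i\pm1$ occur in between. Each intermediate vertex then has $\sigma$ equal to $\emptyset$, $\{i-1\}$ or $\{i+1\}$, so it has exactly one upward edge of colour $i$. At consecutive vertices these edges are opposite sides of a square. So the two steps of colour $i$ cross the same hyperplane, which is impossible.

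For (3), three successive steps of one parity and one colour include a down step followed by an up step, and (2) applies. This gives the first claim. Among five steps, three have the same parity. Either these include two different colours or (2) applies again.
\end{proof}

\begin{conv}\label{sep}
Put $m=250005$. By Lemma~\ref{separable}, after replacing $Y$ with a finite cover we may assume that
\begin{itemize}
\item[$(*)$] two distinct hyperplanes of $\wt X$, or two distinct $c$-chambers of $\wt X$, at distance at most $2m$ have distinct images in $X$.
\end{itemize}
We assume $(*)$ in Sections~\ref{trees} and~\ref{flare}, and write $Q=\pi_1X$.
\end{conv}

\section{A family of trees in a deformation space}\label{trees}

Let $\Sigma$ be a tree consisting of a centre $o$ and several legs of length $3$, one leg for each chamber of $X$ of either parity. Let $V_0\sqcup V_1$ be the bipartition of its vertices. Let $\Theta$ be the graph obtained by replacing each edge of $\Sigma$ with $k$ parallel edges, one of each colour. The edges of colour $i$ form a maximal tree $\Sigma_i$ of $\Theta$, of diameter $6$. We write $[p,q]_i$ for the reduced path from $p$ to $q$ in $\Sigma_i$.

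For $c\in\{0,1\}$, let $P_c$ be the elementary abelian $2$-group with basis the symbols $a(H,e)$. Here $H$ is a hyperplane of $X$ whose colour $i$ has parity $c$, and $e$ is an edge of $\Theta$ whose colour is not in $\st(i)$. If the colour of $e$ is in $\st(i)$, we put $a(H,e)=1$. Let $P_H$ be generated by the $a(H,e)$ with $H$ fixed. Then $P_c$ is the direct product of the $P_H$.

\begin{defn}
Let $z$ be a vertex of $X$. If $\sigma(z)$ contains a colour of parity $c$, put $o_c(z)=o$. Otherwise, let $o_c(z)$ be the tip of the leg assigned to the $c$-chamber of $z$.

The graph of groups $\Theta_z$ is obtained from $\Theta$ by attaching two further edges, called {\bf hairs}. The hair of parity $c$ is attached at $o_c(z)$, and its other end has vertex group $P_c$. All other vertex and edge groups are trivial.
\end{defn}

Let $\Pi_z$ be the groupoid of paths in $\Theta_z$ between vertices of $\Theta$. It is the free product of the path groupoid of $\Theta$ with $P_0$ and $P_1$, where elements of $P_c$ are regarded as loops at $o_c(z)$.

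Consider an upward edge from $z$ to $z'$, of colour $i$ and parity $c$, dual to the hyperplane $H$. Then $o_c(z')=o$ and $o_{1-c}(z')=o_{1-c}(z)$. Define $f:\Pi_z\to\Pi_{z'}$ to be the identity on vertices and on $P_{1-c}$, and put
\begin{equation}\label{move}
\begin{aligned}
f(a)&=[o_c(z),o]_i\cdot a\cdot[o,o_c(z)]_i&&\text{for }a\in P_c,\\
f(e)&=[p,o]_i\cdot a(H,e)\cdot[o,p]_i\cdot e&&\text{for an edge $e$ of $\Theta$ starting at }p\in V_c.
\end{aligned}
\end{equation}
Thus $f$ slides a hair to the centre and then twists at that hair. It fixes each edge with colour in $\st(i)$. The twist is an involution, so $f$ is an isomorphism. To the reversed edge we assign $f^{-1}$.

\begin{lem}\label{flat}
The composition of these isomorphisms around any square of $X$ is the identity.
\end{lem}
\begin{proof}
Let the square cross hyperplanes $H$ and $H'$, of colours $i$ and $j=i\pm1$, with $i$ even. The isomorphisms assigned to its sides fix all edges of colours $i$ and $j$. Those dual to $H$ fix $P_1$, and those dual to $H'$ fix $P_0$. So the two routes from the lowest to the highest vertex of the square agree on $P_0$ and $P_1$. Both send an edge $e$ from $p\in V_0$ to $q\in V_1$ to
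\[[p,o]_i\cdot a(H,e)\cdot[o,p]_i\cdot e\cdot[q,o]_j\cdot a(H',e)\cdot[o,q]_j.\qedhere\]
\end{proof}

Fix a vertex $z_*$ of $\wt X$. For a vertex $z$ of $\wt X$, write $\Theta_z$ and $o_c(z)$ for the objects assigned to its image in $X$. Put
$$G=\pi_1(\Theta_{z_*},o)=P_0*P_1*\pi_1(\Theta,o),$$
and call this splitting $\G$. By Lemma~\ref{flat}, transport from $z_*$ to $z$ gives a well-defined marking $G\to\pi_1(\Theta_z,o)$. Let $T_z\in\O(\G)$ be the resulting Bass--Serre tree, with edges of length one, and let $\ell_z$ be its translation length function. Inverse transport around loops gives a homomorphism $\rho:Q\to\Aut(G)$, and
\begin{equation}\label{equiv}
\ell_{qz}(g)=\ell_z(\rho(q)^{-1}g)\qquad\text{for }q\in Q,\ g\in G.
\end{equation}

Let $\V$ be the set of conjugates of $P_0$ and $P_1$. It is identified with the set of non-free vertices of every $T_z$. A conjugate of $P_c$ has \emph{parity} $c$. It is canonically isomorphic to $P_c$, because $P_c$ is abelian and self-normalising. It acts simply transitively on the edges of $T_z$ at the corresponding vertex.

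\begin{defn}
Let $u,v,w\in\V$ be distinct, with $w$ of parity $c$. The {\bf angle} $\angle^w_z(u,v)\in P_c$ is the element taking the first edge of $[w,u]\subset T_z$ to the first edge of $[w,v]$. We call $w$ a {\bf corner} of $(u,v)$ at $z$ if this angle is non-trivial, that is, if $w$ lies on $[u,v]\subset T_z$.

We write $W_z=W_z(u,v)$ for the set of corners, and $n^j_z=n^j_z(u,v)$ for the number of edges of colour $j$ in $[u,v]\subset T_z$.
\end{defn}

The next lemma describes the effect of one step.

\begin{lem}\label{step}
Let $z,z'$ be joined by an edge of colour $i$ and parity $c$, whose image in $X$ is dual to $H$. Let $u\ne v$ in $\V$, and let $\kappa\in\{0,1,2\}$ be the number of them that have parity $c$.
\begin{enumerate}[(1)]
\item The elements of $W_z\cap W_{z'}$ occur in the same order along $[u,v]$ in $T_z$ and in $T_{z'}$. The two segments project to paths that cross the same sequence of oriented edges of $\Theta\setminus\Sigma_i$.
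\item The angles $\angle^w_z(u,v)$ and $\angle^w_{z'}(u,v)$ differ by an element of $P_H$ if $w$ has parity $c$. Otherwise they are equal.
\item $\sum_{j\notin\st(i)}n^j_z\le2|W_z\cup W_{z'}|+\kappa$.
\item $|n^i_z-n^i_{z'}|\le12(|W_z\cup W_{z'}|+2)$.
\end{enumerate}
\end{lem}
\begin{proof}
Collapsing $\Sigma_i$ and the hair of parity $c$ turns both $\Theta_z$ and $\Theta_{z'}$ into the same graph of groups $\overline\Theta$. It has a vertex with group $P_c$, which carries the other hair and one loop for each edge of $\Theta\setminus\Sigma_i$. By \eqref{move}, $f$ induces the automorphism $e\mapsto a(H,e)e$ of this graph of groups. So $T_z$ and $T_{z'}$ collapse to the same $G$-tree $\overline T$, whose vertex set is $\V$. Both copies of $[u,v]$ map monotonically onto $[u,v]\subset\overline T$. This proves (1).

No edge at a vertex of parity $1-c$ is collapsed, so the angles there do not change. Let $w$ have parity $c$. For a half-edge $h$ of $\overline\Theta$, put $a(h)=a(H,e)$ if $h$ is the end in $V_c$ of an edge $e$ of $\Theta$, and put $a(h)=1$ otherwise. In the coordinates of $\Theta_z$, the directions in $\overline T$ from $w$ to $u$ and $v$ have the form $b_uh_u$ and $b_vh_v$, with $b_u,b_v\in P_c$, and the angle is $b_ub_v$. The change of coordinates takes $bh$ to $b\,a(h)h$. Hence
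\begin{equation}\label{angle}
\angle^w_{z'}(u,v)=\angle^w_z(u,v)\,a(h_u)\,a(h_v),
\end{equation}
which proves (2).

Each edge of $[u,v]\subset\overline T$ with colour outside $\st(i)$ has an end $h$ with $a(h)\ne1$. This end is at a vertex $w$ of parity $c$. At most $\kappa$ such edges have $w\in\{u,v\}$. Suppose that $w$ is interior, so that $h$ is one of $h_u,h_v$. If $h_u=h_v$, then $b_u\ne b_v$ and $w\in W_z$. If $h_u\ne h_v$, then $a(h_u)a(h_v)\ne1$, and \eqref{angle} gives $w\in W_z\cup W_{z'}$. Each $w$ accounts for at most two edges, so (3) follows.

The edges of colour $i$ in $[u,v]$ lie in the preimages of the vertices $w$ of parity $c$ of $[u,v]\subset\overline T$. There are at most $12$ in each preimage. If $w\notin W_z\cup W_{z'}\cup\{u,v\}$, they project to the path in $\Sigma_i$ between the base points of $h_u$ and $h_v$, which is the same for $z$ and $z'$. This proves (4).
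\end{proof}

\section{Corners and flaring}\label{flare}

Our plan is as follows. Along a geodesic of bounded length, a corner that has been created cannot be destroyed. On the other hand, no segment stays free of corners for long. Together these facts force the number of corners, and hence the length, to grow in one of the two directions.

Given a geodesic $(z_t)$ and $u\ne v$ in $\V$, we replace the subscript $z_t$ by $t$. We put $s_t=|W_t|$, and write $d_t$ for the distance from $u$ to $v$ in $T_t$.

\begin{lem}\label{convex}
Along a geodesic of length at most $2m$, the set of times $t$ with $w\notin W_t$ is an interval, for each $w$. In particular $W_t\subset W_a\cup W_b$ whenever $a\le t\le b$.
\end{lem}
\begin{proof}
Suppose that the angle at $w$ is trivial at times $a<b$. Then the product of its increments between these times is trivial. By $(*)$ and Lemma~\ref{step}(2), the non-trivial increments lie in distinct direct factors $P_H$. So there are none.
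\end{proof}

\begin{lem}\label{create}
Along a geodesic of length $15$, some $W_t$ is non-empty.
\end{lem}
\begin{proof}
Suppose not. Let $u,v$ have parities $c,c'$. At each time, $[u,v]$ consists of two hairs and a lift of a reduced path $\gamma_t$ in $\Theta$ from $o_c(z_t)$ to $o_{c'}(z_t)$.

A reduced path in $\Theta$ is determined by its endpoints and its sequence of edges outside the maximal tree $\Sigma_i$. So by Lemma~\ref{step}(1), a step of colour $i$ changes $\gamma_t$ just by moving its endpoints inside $\Sigma_i$. Lift these motions to $\wt\Theta$. We obtain points $y_t,y'_t$ such that $[y_t,y'_t]$ projects to $\gamma_t$. The point $y_t$ moves only at steps of parity $c$, along a leg of the colour of the step. The same holds for $y'_t$ and $c'$.

\smallskip
\emph{Case 1: one of the parities $c,c'$ occurs at least five times.} Say $c$ does. By Lemma~\ref{geod}(1), there are successive steps of parity $c$, going up and then down with the same colour $i$, that are preceded and followed by further steps of parity $c$. During these two steps $y_t$ runs along two legs of a lift $\wt\Sigma$ of $\Sigma_i$. The $c$-chambers of $\wt X$ before and after them are separated by a hyperplane, so the two legs are different by $(*)$.

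Meanwhile $y'_t$ crosses no edge of $\wt\Sigma$. Indeed, if $c'\ne c$ it uses only the colours $i\pm1$. If $c'=c$, then $y'_t=hy_t$ for a deck transformation $h$, which is non-trivial since $u\ne v$, and $h\wt\Sigma$ is disjoint from $\wt\Sigma$. So the projection of $y'_t$ to $\wt\Sigma$ is constant. It follows that $[y_t,y'_t]$ contains the first leg just before the up step, or the second leg just after the down step. Reversing the geodesic if necessary, we may assume the latter. At that time $n^i_t\ge3$.

Take the first later step whose colour $j$ is not $i\pm1$. It exists because there is a later step of parity $c$, and $j\ne i$ by Lemma~\ref{geod}(2). So $i\notin\st(j)$. The number $n^i_t$ has not changed, by Lemma~\ref{step}(1). But Lemma~\ref{step}(3) gives $n^i_t\le2$, a contradiction.

\smallskip
\emph{Case 2: each of $c,c'$ occurs at most four times.} Then $c=c'$, and at least $11$ steps of parity $1-c$ fall into at most five runs. One run has length at least three, so it contains distinct colours $i,j$ by Lemma~\ref{geod}(3). The path $\gamma_t$ is closed, and does not change during this run. By Lemma~\ref{step}(3) with $\kappa=0$, its colours lie in $\st(i)\cap\st(j)$. By \eqref{stars} it lies in a tree, so it is trivial. Then $u=v$, a contradiction.
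\end{proof}

\begin{lem}\label{corners}
If $z_{-n},\dots,z_n$ is a geodesic with $74\le n\le m$, then
$$\max\{s_{-n},s_n\}\ge\frac{n-74}{60}\,(s_0+1).$$
\end{lem}
\begin{proof}
We first show that every pair $u\ne v$ satisfies
\begin{equation}\label{linear}
s_0+s_n\ge(n-14)/30.
\end{equation}
Put $S=s_0+s_n$. By Lemma~\ref{convex}, at most $S$ vertices are ever corners during $[0,n]$, and each changes its status at most twice. So $W_t$ changes at no more than $2S$ steps.

Suppose that $W_t$ were constant for $15$ consecutive steps. By Lemma~\ref{step}(1), the first element $v'$ of $W_t\cup\{v\}$ after $u$ would be constant too. The pair $(u,v')$ would then contradict Lemma~\ref{create}. Hence $n\le2S+14(2S+1)$, which is \eqref{linear}.

By Lemma~\ref{convex}, each element of $W_0$ remains a corner throughout $[0,n]$ or throughout $[-n,0]$. Say that at least half of them do the former. These cut $[u,v]$ into at least $(s_0+1)/2$ subsegments. By Lemma~\ref{step}(1), the subsegments have the same endpoints at times $0$ and $n$. Summing \eqref{linear} over them gives $s_0+s_n\ge(s_0+1)(n-14)/60$, and the lemma follows.
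\end{proof}

\begin{lem}\label{length}
If $z_0,\dots,z_5$ is a geodesic, then $d_0\le1000\,(1+\max_ts_t)$.
\end{lem}
\begin{proof}
Put $S=1+\max_ts_t$. By Lemma~\ref{geod}(3), two of the steps have colours $i,j$ with $j\notin\st(i)$. By Lemma~\ref{step}(3), at the step of colour $i$ the segment has at most $4S$ edges with colours outside $\st(i)$, and likewise for $j$. By Lemma~\ref{step}(1) and (4), each step changes only one of the numbers $n^l_t$, and changes it by at most $24S$.

So at time $0$ there are at most $8S+120S$ edges with colours outside $\st(i)\cap\st(j)$. There are also at most $2S$ hairs. By \eqref{stars} the remaining edges all have one colour. They therefore form at most $130S$ segments, each of length at most $6$. In total $d_0\le910S$.
\end{proof}

\begin{prop}\label{flaring}
For every geodesic $z_{-m},\dots,z_m$ and every $g\in G$,
$$\ell_{z_{-m}}(g)+\ell_{z_m}(g)\ge4\,\ell_{z_0}(g).$$
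\end{prop}
\begin{proof}
Let $u\ne v$ in $\V$, and choose $t\in[0,5]$ maximising $s_t$. Put $n=m-5$, so that $(n-74)/60>4000$. Lemmas~\ref{convex}, \ref{corners} and~\ref{length} give
$$d_{-m}+d_m\ge s_{-m}+s_m\ge\max\{s_{t-n},s_{t+n}\}\ge4000(s_t+1)\ge4d_0.$$
If $g$ is hyperbolic, take $v=g^pu$, divide by $p$, and let $p\to\infty$. If $g$ is elliptic, there is nothing to prove.
\end{proof}

Let $F$ be the kernel of $G\to H_1(G;\Z/2)$. It is characteristic of finite index, and meets the conjugates of $P_0$ and $P_1$ trivially. So it is free, of finite rank at least three, and $\rho$ restricts to a homomorphism $\rho:Q\to\Aut(F)$.

\begin{thm}\label{criterion}
Let $Y$ be a folded complex. There are a finite index subgroup $Q<\pi_1Y$, a free group $F$ of finite rank at least three, and a homomorphism $\rho:Q\to\Aut(F)$, such that $F\rtimes Q$ is hyperbolic and $Q$ embeds in $\Out(F)$ as a purely atoroidal subgroup.

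Moreover, let $K<Q$ be free of finite rank at least two, with word length $|\cdot|$ in a basis. The following are equivalent.
\begin{enumerate}[(a)]
\item $K$ is undistorted in $Q$.
\item $F\rtimes K$ is hyperbolic.
\item There is $\mu>1$ with $\max\{\lambda(\rho(s)),\lambda(\rho(s)^{-1})\}\ge\mu^{|s|}$ for all cyclically reduced $s\in K$.
\item The orbit maps from $K$ to the Outer Space of $F$ are quasi-isometric embeddings.
\end{enumerate}
\end{thm}
\begin{proof}
Take $Q,F,\rho$ as constructed above. Along a geodesic, the numbers $a_j=\ell_{z_{jm}}(g)$ satisfy $a_{j-1}+a_{j+1}\ge4a_j$. So, starting from $j=0$, they at least double at every stage in one of the two directions. The length functions of adjacent vertices are uniformly comparable, since $X$ is finite. Hence there is $\e>0$ such that
$$\max\{\ell_z(g),\ell_{z'}(g)\}\ge\e\,2^{t/m}\,\ell_y(g)$$
whenever $y$ lies on a geodesic from $z$ to $z'$, at distance at least $t$ from both ends.

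Let $K$ be any finitely generated undistorted subgroup of $Q$. Let $g_1,g_2\in K$ satisfy $|g_1g_2|=|g_1|+|g_2|$. By stability of quasi-geodesics, $z_*$ is uniformly close to a geodesic from $g_1^{-1}z_*$ to $g_2z_*$. On $F$, the function $\ell_{z_*}$ is comparable to the cyclically reduced length $\|\cdot\|$ in a basis. By \eqref{equiv} there are therefore $\e'>0$ and $\mu>1$, depending on $K$, with
\begin{equation}\label{exp}
\max\{\|\rho(g_1)\alpha\|,\|\rho(g_2)^{-1}\alpha\|\}\ge\e'\mu^{\min\{|g_1|,|g_2|\}}\|\alpha\|\qquad\text{for all }\alpha\in F.
\end{equation}
Non-trivial cyclic subgroups of $Q$ are infinite and undistorted. Applying \eqref{exp} to them shows that $Q\to\Out(F)$ is injective, with purely atoroidal image. Theorem~\ref{DT} and \eqref{exp} now show that $F\rtimes K$ is hyperbolic. This covers $K=Q$, and proves (a)$\Rightarrow$(b).

\smallskip
(b)$\Rightarrow$(a). This is the usual divergence argument; compare \cite{MS}. Generate $E=F\rtimes K$ by bases of $F$ and $K$, and let its Cayley graph be $\delta$-hyperbolic. The projection $E\to K$ is $1$-Lipschitz. Let $\alpha$ be a basis element of $F$, and let $s\in K$ have length $n$ and prefixes $s_j$. The paths $(s_j)$ and $(\alpha s_j)$ are geodesics, and they are two sides of a $2\delta$-thin quadrilateral with vertices $1,s,\alpha s,\alpha$.

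The elements $\alpha_j=s_j^{-1}\alpha s_j$ are distinct, since $E$ contains no $\Z^2$. If $s_j$ is within $2\delta$ of the side $[\alpha,\alpha s]$, then projecting to $K$ shows that $|\alpha_j|_E\le4\delta$. This happens for a bounded number of $j$. So there is $J$, independent of $s$, such that if $n\ge J$ then some $s_j$ with $j\le J$ is within $2\delta$ of $[s,\alpha s]$.

The points $s$ and $\alpha s$ are joined inside the coset $sF$ by a path of length $|\alpha_n|_F$. This path stays at distance at least $n-J$ from $s_j$. By Lemma~\ref{log},
$$n-J\le2\delta+1+\delta\log_2|\alpha_n|_F.$$
But $\alpha_n=\rho(s)^{-1}\alpha$ has length at most $C^{|s|_Q}$, for a constant $C$. So $n$ is bounded by a linear function of $|s|_Q$.

\smallskip
(a)$\Rightarrow$(c). Apply \eqref{exp} with $g_1=g_2=s^n$, and let $n\to\infty$. Then use the fact that $\lambda(\phi)$ bounds the exponential growth rate of every conjugacy class under $\phi$.

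\smallskip
(c)$\Rightarrow$(d). Since $K$ has rank at least two, any reduced word becomes cyclically reduced after appending at most one letter. The symmetrised distance from a point of Outer Space to its image under $\phi$ is at least $\log\lambda(\phi)+\log\lambda(\phi^{-1})$. So (c) gives the required linear lower bound. The upper bound holds for every orbit map.

\smallskip
(d)$\Rightarrow$(a). The orbit map of $K$ is the restriction of the orbit map of $Q$, which is Lipschitz.
\end{proof}

\section{Distortion of free subgroups}\label{machines}

Fix a deterministic Turing machine $\M$ with undecidable halting problem. We assume that its tape is infinite to the right, and that it never tries to move off the left end. In this section we prove the following.

\begin{thm}\label{distortion}
There are a folded complex $Y$ and an algorithm that takes an input $x$ of $\M$ and returns a basis of a free subgroup $K_x<\pi_1Y$, of finite rank at least two, such that $K_x$ is undistorted if and only if $\M$ halts on $x$.
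\end{thm}

\subsection{From machines to matrices}
In this section $\|\cdot\|$ is the supremum norm on vectors.

\begin{lem}\label{matrices}
There are finitely many rational $3\times3$ matrices $M_i$, $i\in I$, each with last row $(0,0,2)$, and a rational row vector $y$ computable from $x$, such that the vectors $y_n=yM_{i_1}\cdots M_{i_n}$, $n\ge0$, have the following properties.
\begin{enumerate}[(1)]
\item The first two coordinates of $y_n$ always have absolute value at most $2^{-n}$.
\item If $\M$ does not halt on $x$, there is an infinite sequence $i_1,i_2,\dots$ with $\|y_n\|\le2^{-n}$ for all $n$.
\item If $\M$ halts on $x$, the absolute value of the last coordinate of $y_n$ tends to infinity with $n$, uniformly in $i_1,\dots,i_n$.
\end{enumerate}
\end{lem}
\begin{proof}
Write configurations as words, with the state just before the scanned symbol. Let $\Box$ be the blank symbol and $\#$ a separator. Let $(g_i,h_i)_{i\in I}$ be the following pairs of non-empty words:
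\begin{itemize}
\item $(\#,\Box\#)$, and $(a,a)$ for each tape symbol $a$;
\item $(qa,bq')$ for each instruction that reads $a$ in state $q$, writes $b$, enters state $q'$ and moves right;
\item $(cqa,q'cb)$ for each such instruction that moves left instead, and each tape symbol $c$.
\end{itemize}
Let $u=q_0x\Box\#$, where $q_0$ is the initial state. If $C$ is a configuration, then $C\#$ is a product of words $g_i$ exactly when $C$ is not halting. The product is then unique, and the corresponding $h_i$ spell $C'\#$, where $C'$ is the next configuration with a blank appended. By induction on the number of separators, $\M$ runs forever on $x$ if and only if some infinite sequence satisfies
\begin{equation}\label{pcp}
g_{i_1}g_{i_2}\cdots=u\,h_{i_1}h_{i_2}\cdots.
\end{equation}

Identify the symbols with distinct digits in $\{1,\dots,B-2\}$, where $B\ge4$. Let $\val(w)$ be the number $0.w$ in base $B$. Distinct infinite words have distinct values. Put
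$$M_i=2\begin{pmatrix}B^{-|g_i|}&0&\val(g_i)\\0&B^{-|h_i|}&\val(h_i)\\0&0&1\end{pmatrix},\qquad y=\bigl(1,\,-B^{-|u|},\,-\val(u)\bigr).$$
With $g=g_{i_1}\cdots g_{i_n}$ and $h=uh_{i_1}\cdots h_{i_n}$, induction gives
$$y_n=2^n\bigl(B^{-|g|},\,-B^{-|h|},\,\val(g)-\val(h)\bigr).$$
Since $|g|,|h|\ge n$, this proves (1). Along a solution of \eqref{pcp}, the words $g$ and $h$ share their first $n$ digits, which proves (2).

If there is no solution, compactness of $I^{\mathbb N}$ gives $\eta>0$ such that the values of the two sides of \eqref{pcp} always differ by at least $\eta$. The last coordinate of $y_n$ then has absolute value at least $2^n(\eta-2B^{-n})$. This proves (3).
\end{proof}

\subsection{From matrices to a folded complex}

Let $\Omega=\{v\in\Z^3:\|v\|\le2,\ v_3\ne0\}$, a set of column vectors. For $l\ge2$, every integer vector of norm at most $2l$ is a sum of exactly $l$ elements of $\Omega$. Choose an even $k\ge6$ with $k-3\ge\|M_iv\|+1$ for all $i\in I$ and $v\in\Omega$.

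Let $p$ be a large integer, and put $d=p|\Omega|$. Let $\Gamma$ be the oriented graph with vertex set $\Z/k$ and with $d$ edges from $t$ to $t+1$, for each $t$. Give these $d$ edges \emph{weights} $\omega(e)\in\Omega$, using each weight $p$ times. Extend $\omega$ additively to paths, with $\omega(\bar e)=-\omega(e)$.

We realise each matrix by a map defined on a finite cover of $\Gamma$, whose sheets remember rounding errors. Let $D$ be a common denominator of the entries of the $M_i$, and let
$$\St=\{(r_1,r_2,0):r_1,r_2\in\tfrac1D\Z\cap[0,1)\},$$
again a set of column vectors. The cover $\Gamma_i\to\Gamma$, which may be disconnected, has vertex set $\Z/k\times\St$. The lift $(e,r)$ of an edge $e$ goes from $(t,r)$ to $(t+1,r')$, where $r'\equiv r+M_i\omega(e)\pmod{\Z^3}$. Put
$$\omega_i(e,r)=M_i\omega(e)+r-r'\in\Z^3.$$

Form $\wh\Gamma_i$ by replacing each vertex of $\Gamma_i$ with a segment that has $2d$ vertices, called alternately \emph{heads} and \emph{tails}. Each of the $d$ incoming edges now ends at its own head, and each of the $d$ outgoing edges starts at its own tail. The edges of these segments are \emph{new}, and the others are \emph{old}. Every edge joins a head to a tail, and every vertex has valence at most three. Let $\pi:\wh\Gamma_i\to\Gamma$ collapse the new edges and then apply the covering map.

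\begin{lem}\label{words}
If $p$ is large, there are maps $b:\wh\Gamma_i\to\Gamma$, for $i\in I$, with the following properties.
\begin{enumerate}[(1)]
\item A head over $t$ goes to $t+1$, and a tail over $t$ goes to $t-1$. An edge, read from its head to its tail, goes to a positively oriented path. This has length $k-3$ for an old edge, and $k-2$ for a new one.
\item The image of a new edge has weight $0$. The image of the old edge $(e,r)$, read in the direction of $e$, has weight $\omega_i(e,r)$.
\item Each $b$ is an immersion.
\item No path of length two occurs in the images of two different edges of $\bigsqcup_i\wh\Gamma_i$.
\end{enumerate}
\end{lem}
\begin{proof}
The lengths in (1) are consistent with the images of the vertices. By the choice of $k$, we can fix the sequence of weights along each image path so that (2) holds. There are at most $Cp$ paths, with $C$ an integer independent of $p$. Each passes from $t$ to $t+1$ at most once.

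Choose the edges of the paths one at a time, using no edge of $\Gamma$ more than $2C$ times. At each stage there are $p$ edges with the right position and weight. At most $p/2$ of them have been used $2C$ times. At most $2C$ have already followed the preceding edge, and so are excluded by (4). At most two are excluded by (3), since valences are at most three. So a choice remains if $p>4C+4$.
\end{proof}

\begin{defn}
Let $Y$ be obtained from $\Gamma$ by attaching each $\wh\Gamma_i\times[0,1]$, using $\pi$ at the \emph{upper} end and $b$ at the \emph{lower} end. The edges $\{\xi\}\times[0,1]$, for $\xi$ a vertex, are {\bf vertical}.
\end{defn}

\begin{lem}
$Y$ is a folded complex.
\end{lem}
\begin{proof}
The vertical edge of a head over $t$ joins $t$ to $t+1$, and that of a tail over $t$ joins $t-1$ to $t$. The face of an old edge has one upper, two vertical and $k-3$ lower sides. The face of a new edge has two vertical and $k-2$ lower sides. In both cases the boundary runs once around $\Z/k$.

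Two consecutive sides of a face that both lie in $\Gamma$ are lower sides, so they determine the face by Lemma~\ref{words}(4). Now consider the faces containing a given vertical edge. At its lower end they continue along distinct edges, by Lemma~\ref{words}(3). At its upper end, one continues along an edge of $\Gamma$, and the others continue along distinct vertical edges.
\end{proof}

\subsection{Blocks}
Both $\pi$ and $b$ are $\pi_1$-injective on each component, so $\wt Y$ is a tree of spaces. Its vertex spaces, which we call \emph{levels}, are copies of the tree $\wt\Gamma$. They are joined by \emph{strips} $\wh T\times[0,1]$, each with an index $i\in I$. A strip has an upper level $T^+$ and a lower level $T^-$. The map $\pi:\wh T\to T^+$ is onto and just collapses the new edges, while $b:\wh T\to T^-$ is an embedding. Every level is the upper level of a strip of each index.

For a segment $\wh\beta$ between vertices of $\wh T$, Lemma~\ref{words}(2) gives
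\begin{equation}\label{weight}
\omega(b\wh\beta)=M_i\,\omega(\pi\wh\beta)+r-r'\qquad\text{for some }r,r'\in\St.
\end{equation}

\begin{lem}\label{overlap}
If two distinct strips have the same lower level, then their images under $b$ intersect in a set of diameter at most $3$.
\end{lem}
\begin{proof}
Suppose that they share a segment of length $4$. For each strip, images of vertices of $\wh T$ are at least $3$ apart. So one of the three interior vertices of the segment is not such an image for either strip. The two edges at that vertex are consecutive sides of a face in each strip. These faces coincide, and hence so do the strips.
\end{proof}

\begin{defn}
The {\bf descendant} of a non-trivial segment $\alpha\subset T^+$ through a strip is $b(\wh\alpha)$, where $\wh\alpha\subset\wh T$ is the shortest segment mapping onto $\alpha$.

A {\bf block of depth $n$} is a segment $\alpha_0$ obtained as follows: $\alpha_n$ is a single edge of a level, and $\alpha_{j-1}$ is the descendant of $\alpha_j$ through a strip of some index $i_j$.
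\end{defn}

A block of depth $n$ has length at least $3^n$, while its endpoints are at distance at most $2n+1$ in the $1$-skeleton of $\wt Y$.

\begin{lem}\label{blocks}
Let $y$ be the vector that Lemma~\ref{matrices} assigns to $x$.
\begin{enumerate}[(1)]
\item If $\M$ does not halt on $x$, there are blocks of every depth all of whose subsegments $\beta$ satisfy $|y\,\omega(\beta)|\le30k$.
\item If $\M$ halts on $x$, there is $n_0\ge1$ such that every block $\alpha_0$ of depth $n_0$ satisfies $|y\,\omega(\alpha_0)|>60k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take the indices $i_j$ from Lemma~\ref{matrices}(2), and let $\beta_0\subset\alpha_0$. Given $\beta_{j-1}\subset\alpha_{j-1}$, remove at most two end pieces, each of length less than $k$, to leave the image of a segment $\wh\beta\subset\wh\alpha_j$ between vertices. Put $\beta_j=\pi\wh\beta$, or let $\beta_j$ be trivial if nothing is left. By \eqref{weight},
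$$\|\omega(\beta_{j-1})-M_{i_j}\omega(\beta_j)\|\le4k.$$
Since $\|y_j\|\le2^{-j}$ and $\|\omega(\beta_n)\|\le2$, we obtain
$$|y\,\omega(\beta_0)|\le|y_n\,\omega(\beta_n)|+\sum_{j=1}^n3\cdot4k\,\|y_{j-1}\|\le6+24k\le30k.$$

(2) For a whole block there are no end pieces, so \eqref{weight} gives
$$y\,\omega(\alpha_0)=y_n\,\omega(\alpha_n)+\sum_{j=1}^ny_{j-1}(r_j-r'_j).$$
The vectors $r_j-r'_j$ have norm less than $1$ and last coordinate zero. By Lemma~\ref{matrices}(1), the sum has absolute value at most $4$. The last coordinate of $\omega(\alpha_n)$ is a non-zero integer. So the first term tends uniformly to infinity in absolute value, by Lemma~\ref{matrices}(1) and (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{distortion}]
Let $D'$ be a common denominator of the coordinates of $y$. Consider the finite graph with vertices $(t,s)$, where $t\in\Z/k$, $s\in\frac1{D'}\Z$ and $|s|\le30k$. For each edge $e$ of $\Gamma$ starting at $t$, join $(t,s)$ to $(t+1,s+y\,\omega(e))$ whenever both are vertices. This graph immerses in $\Gamma$. Let $\Gamma_x$ be the component of $(0,0)$, and put
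$$K_x=\pi_1\Gamma_x<\pi_1\Gamma<\pi_1Y.$$
A basis of $K_x$ is computable from $x$. Its rank is at least two, because edges come in families of at least $p$ parallel ones. With $v=(0,0,1)$, paths with weights $(v,-v)$ and $(v,v,-2v)$ show that $\Gamma_x$ contains every vertex $(t,0)$.

The universal cover of $\Gamma_x$ is a subtree $Z$ of a level $T_0$. The group $K_x$ is undistorted if and only if $Z$ is quasi-isometrically embedded in the $1$-skeleton of $\wt Y$.

\smallskip
Suppose that $\M$ does not halt on $x$. The blocks of Lemma~\ref{blocks}(1) project to paths in $\Gamma$ that lift to $\Gamma_x$, starting at a vertex $(t,0)$. So $Z$ contains blocks of every depth, and $K_x$ is distorted.

\smallskip
Suppose that $\M$ halts on $x$. Every segment $\beta\subset Z$ satisfies $|y\,\omega(\beta)|\le60k$, so $Z$ contains no block of depth $n_0$. We construct a Lipschitz retraction from the vertices of $\wt Y$ onto those of $Z$. Put $L=4dk$.

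For each strip, define two maps on vertices. The \emph{descent} $T^+\to T^-$ sends $v$ to $b(\wh v)$, for a chosen vertex $\wh v\in\pi^{-1}(v)$. It is $L$-Lipschitz. The \emph{ascent} $T^-\to T^+$ takes the nearest point of $b(\wh T)$, moves it to a nearest vertex of $\wh T$, and applies $\pi$. It is $1$-Lipschitz. Each of these maps sends one end of a vertical edge of the strip to within $L$ of the other end.

For a vertex $v$ of $\wt Y$, define $\Phi(v)\in T_0$ by composing ascents and descents along the reduced path of strips from the level of $v$ to $T_0$. We claim that if $v,v'$ are adjacent, then
\begin{equation}\label{short}
[\Phi(v),\Phi(v')]\cap Z\quad\text{has length at most }L^{n_0}.
\end{equation}

The points $\Phi(v),\Phi(v')$ are the images, under one such composition, of two vertices at distance at most $L$ in a common level. Suppose that the composition ends with exactly $n\ge0$ descents. Just before these, the two points are still at distance at most $L$. This is clear if only ascents have been applied. Otherwise, consider the last descent that is followed by an ascent. These two maps use distinct strips with the same lower level, so by Lemma~\ref{overlap} their composition has image of diameter at most $3$. The ascents that follow do not increase distances. This proves \eqref{short} when $n<n_0$.

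If $n\ge n_0$, consider the last $n_0$ strips. Let $Z_{n_0}$ be the upper level of the first of them, and define subtrees $Z_{j-1}=b(\pi^{-1}Z_j)$ successively through these strips. Both $\Phi(v)$ and $\Phi(v')$ lie in $Z_0$. Any $2d$ consecutive edges of a segment in $\wh T$ include an old edge. So for $l\ge1$, a segment of length at least $Ll$ in $Z_{j-1}$ contains the descendant of a segment of length $l$ in $Z_j$. Hence a segment of length at least $L^{n_0}$ in $Z_0$ contains a block of depth $n_0$, and cannot lie in $Z$. This proves \eqref{short} in the remaining case.

By \eqref{short}, the composition of $\Phi$ with the nearest point projection $T_0\to Z$ is $L^{n_0}$-Lipschitz. It is the identity on the vertices of $Z$. So $K_x$ is undistorted.
\end{proof}

\section{Undecidability}\label{undec}

\begin{thm}\label{main}
There are an integer $N$, a hyperbolic group $E$, and an algorithm that takes an input $x$ of $\M$ and returns automorphisms $\phi_1,\dots,\phi_r$ of $F_N$, with $r\ge2$, such that:
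\begin{enumerate}[(1)]
\item the $\phi_j$ freely generate a purely atoroidal subgroup of $\Out(F_N)$;
\item the associated group $F_N\rtimes F_r$ is a subgroup of $E$;
\item $F_N\rtimes F_r$ is hyperbolic if and only if $\M$ halts on $x$.
\end{enumerate}
In particular, hyperbolicity of the groups $F_N\rtimes F_r$ is undecidable.
\end{thm}
\begin{proof}
Let $Y$ be the complex of Theorem~\ref{distortion}. Let $Q$, $F=F_N$ and $\rho$ be given by Theorem~\ref{criterion}, and put $E=F\rtimes Q$. None of these depends on $x$. So the algorithm may use, as fixed finite data, the cover of $Y$ corresponding to $Q$ and the values of $\rho$ on the generators given by a maximal tree of that cover.

Given $x$, compute a basis of $K_x$. By Schreier's method, compute a basis $s_1,\dots,s_r$ of its finite index subgroup $K=K_x\cap Q$, written in the generators of $Q$. Return $\phi_j=\rho(s_j)$.

Parts (1) and (2) follow from Theorem~\ref{criterion}. The group $K$ is undistorted in $Q$ exactly when $K_x$ is undistorted in $\pi_1Y$. So (3) follows from Theorems~\ref{criterion} and~\ref{distortion}.
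\end{proof}

\begin{cor}\label{displacement}
Conditions (c) and (d) of Theorem~\ref{criterion} are undecidable for free, purely atoroidal subgroups of $\Out(F_N)$ given by a basis.
\end{cor}
\begin{proof}
For the subgroups above, each condition is equivalent to the halting of $\M$ on $x$.
\end{proof}

\begin{thm}\label{ranktwo}
No algorithm decides, given $n$ and two automorphisms of $F_n$, whether the associated group $F_n\rtimes F_2$ is hyperbolic.
\end{thm}
\begin{proof}
Let $K$, of rank $r$, act on $F$ as in Theorem~\ref{main}. Identify $K$ with the kernel of a surjection $F_2\to\Z/(r-1)$, and choose coset representatives $t_1=1,t_2,\dots,t_{r-1}$. Let $F'=F^{(1)}*\dots*F^{(r-1)}$ be a free product of copies of $F$. If $s\in F_2$ and $st_j=t_l\kappa$ with $\kappa\in K$, let $s$ map $F^{(j)}$ to $F^{(l)}$ by $\rho(\kappa)$. This defines a computable action of $F_2$ on $F'$.

The subgroup $F'\rtimes K$ has finite index in $F'\rtimes F_2$, so it suffices to show that it is hyperbolic exactly when $F\rtimes K$ is. It retracts onto $F^{(1)}\rtimes K=F\rtimes K$, and retracts of hyperbolic groups are hyperbolic. This gives one direction.

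Conversely, suppose that $F\rtimes K$ is hyperbolic. The group $F'\rtimes K$ is the amalgam over $K$ of the groups $F^{(j)}\rtimes K$. Each of these is isomorphic to $F\rtimes K$, since conjugation by $t_j$ is an automorphism of $K$. In each factor and each partial amalgam, $K$ is a retract, hence undistorted.

No non-trivial element of $K$ fixes a non-trivial element of any $F^{(j)}$. By normal forms, the same is true of $F'$. For $\alpha\in F'$, the intersection $K\cap\alpha K\alpha^{-1}$ is the stabiliser of $\alpha$ in $K$. So $K$ is malnormal, and repeated use of Theorem~\ref{comb} shows that $F'\rtimes K$ is hyperbolic.
\end{proof}

\begin{rem}
Hyperbolicity is recursively enumerable \cite{Pap}. Taking $\M$ to be universal, we see that the problems of Theorems~\ref{main} and~\ref{ranktwo} are both many-one equivalent to the halting problem.
\end{rem}

\section{Definitions and basic results used in the paper}\label{definitions}

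We follow \cite{FMS} for deformation spaces, and \cite{BH} for hyperbolic groups and non-positively curved complexes.

\begin{defn}
Let $\G$ be a splitting $G=G_1*\dots*G_l*F_n$. The deformation space $\O(\G)$ consists of the minimal simplicial metric $G$-trees with trivial edge stabilisers whose non-trivial vertex stabilisers are the conjugates of the $G_j$, up to equivariant isometry. A vertex with non-trivial stabiliser is \emph{non-free}. When $l=0$, the subspace of trees of covolume one is Outer Space.
\end{defn}

\begin{defn}
For points $S,T$ of Outer Space, put $\Lambda(S,T)=\sup_{g\ne1}\ell_T(g)/\ell_S(g)$. We use the symmetrised Lipschitz metric $\log\Lambda(S,T)+\log\Lambda(T,S)$; see \cite{FM}. For $\phi\in\Out(F_N)$, let $\phi T$ have length function $\ell_T\circ\phi$, and put $\lambda(\phi)=\inf_T\Lambda(T,\phi T)$.
\end{defn}

Since $\ell_T(\phi^ng)\le\Lambda(T,\phi T)^n\ell_T(g)$ for every $T$, the exponential growth rate of any conjugacy class under $\phi$ is at most $\lambda(\phi)$.

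\begin{defn}
An outer automorphism is \emph{atoroidal} if no positive power of it fixes a non-trivial conjugacy class. A torsion-free subgroup of $\Out(F_N)$ is \emph{purely atoroidal} if all its non-trivial elements are atoroidal.

A finitely generated subgroup is \emph{undistorted} if its inclusion is a quasi-isometric embedding. In a hyperbolic group this is equivalent to quasiconvexity, and implies that the subgroup is hyperbolic.
\end{defn}

The next criterion is due to Dowdall and Taylor, who derive it from the combination theorem of Mj and Sardar \cite{MS}. They call its hypothesis \emph{conjugacy flaring}; see \cite[Section~1.3]{DT}.

\begin{thm}[\cite{DT}]\label{DT}
Let $F$ be free of finite rank at least three, with cyclically reduced length $\|\cdot\|$ in a basis. Let $K<\Out(F)$ be a finitely generated hyperbolic group, with word length $|\cdot|$. Suppose that there are $\nu>1$ and $M\ge1$ such that
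$$\nu\|\alpha\|\le\max\{\|g_1\alpha\|,\|g_2^{-1}\alpha\|\}$$
for all $\alpha\in F$ and all $g_1,g_2\in K$ with $|g_1|,|g_2|\ge M$ and $|g_1g_2|=|g_1|+|g_2|$. Then the preimage of $K$ in $\Aut(F)$ is hyperbolic.
\end{thm}

If $K$ lifts to $\Aut(F)$, this preimage is $F\rtimes K$.

\begin{thm}[\cite{BF,KM}]\label{comb}
An amalgam of two hyperbolic groups over a subgroup that is quasiconvex and malnormal in both is hyperbolic.
\end{thm}

\begin{lem}[{\cite[Proposition~III.H.1.6]{BH}}]\label{log}
In a $\delta$-hyperbolic geodesic space, let a path of length $l\ge1$ join the endpoints of a geodesic. Then every point of the geodesic is within $\delta\log_2l+1$ of the path.
\end{lem}

\begin{thm}[Agol \cite{Agol}, Haglund--Wise \cite{HW}]\label{agol}
If a hyperbolic group acts properly and cocompactly on a CAT(0) cube complex, then each of its quasiconvex subgroups is an intersection of subgroups of finite index.
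\end{thm}

\begin{lem}\label{separable}
Every folded complex has a finite cover that satisfies condition $(*)$ of Convention~\ref{sep}.
\end{lem}
\begin{proof}
Let $C$ be a hyperplane or a chamber of $\wt X$. It is convex, and its stabiliser $A$ acts cocompactly on it, so $A$ is quasiconvex. The elements $g$ with $gC\ne C$ and $d(C,gC)\le2m$ form finitely many double cosets $AgA$, none equal to $A$. By Theorem~\ref{agol}, some finite index subgroup containing $A$ misses all of them.

Do this for one $C$ in each of the finitely many orbits. A normal subgroup of finite index contained in all the resulting subgroups defines the required cover.
\end{proof}

\end{document}
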